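# Intermittency of the Molniya semi-major axis: a proof at the physical values of the parameters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Daquin, Alessi, O'Leary, Lemaitre and Buzzoni found numerically that lunisolar effects create an asymmetric hyperbolic layer around the 2:1 tesseral resonance of Molniya satellites. We treat this layer analytically, in the restricted form of their model, where the lunisolar motion drives the tesseral degree of freedom without back-reaction. (i) For a class of lunisolar histories that need not be periodic, we give the splitting of both separatrices in closed form, with an explicit error. (ii) We deduce a criterion under which arbitrary sequences of excursions of the semi-major axis occur. (iii) We verify it at the physical constants along an exact solution of the lunisolar equations, which gives a topological entropy above $0.087\ \mathrm{yr}^{-1}$. (iv) Along that solution we prove that the lower separatrix splits at least $3/2$ times as much as the upper one. No numerical integration is used.

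**Keywords:** Molniya orbit; tesseral resonance; lunisolar perturbation; separatrix splitting; symbolic dynamics.

## 1. Introduction

Molniya orbits ($a\approx26\,560$ km, $e\approx0.7$, $i\approx63.4^\circ$, $\omega\approx270^\circ$) lie in the 2:1 tesseral resonance and close to the critical inclination. The interplay of tesseral and secular effects was studied in [2, 3], and a compact model for the lunisolar motion was used in [4]. Daquin et al. [1] turned to the semi-major axis. Using Fast Lyapunov Indicators over 20 years, they found a hyperbolic layer around the separatrix. Orbits in it alternate between libration and circulation, and the layer is more developed at lower semi-major axes. They recognised this behaviour in the catalogued elements of two satellites.

To our knowledge none of these features has been proved. Melnikov theory [5] and the theory of slowly varying systems [6, 7] require a sufficiently small parameter, whereas here the ratio of the nodal frequency to the libration frequency is about $0.2$. The diffusion theorem of [8] for Galileo satellites needs a small lunar inclination and hypotheses checked numerically. Chaos at prescribed parameter values has recently been proved with computer assistance for a sinusoidally driven pendulum [9]. In the Molniya problem the forcing is not explicit, since it is itself the solution of a nonlinear system.

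The first contribution of this paper is a formula for the splitting of the separatrices, with a bound on its error at finite forcing (Theorem 1). The second is an explicit criterion for symbolic dynamics, valid for all time and without periodicity (Theorem 2). The third is the verification of this criterion at the physical constants, with bounds on the entropy and on the asymmetry (Theorem 3).

Gluing orbits by constrained minimisation is due to Mather [10] and Rabinowitz [11]; see also [12]. The completion of the square in Lemma 2 is Bogomolny's device [13]. What we add is their quantitative form and its application to the satellite problem.

These theorems concern the restricted model $\mathcal R$ defined below. It keeps the modulation of the resonance by $e$ and $i$, which model $\mathcal J$ of [1] freezes. It omits the back-reaction present in their model $\mathcal S$, for which we obtain only an asymptotic corollary.

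The paper is organised as follows:

- Section 2 derives $\mathcal R$.
- Section 3 describes its hyperbolic structures for a general lunisolar history.
- Section 4 treats the Molniya parameters.
- Section 5 connects the results with the findings of [1].

Constants and elementary enclosures are collected in two appendices.

## 2. The secular model and its restricted form

Time is measured in years. We write
$$\eta=\sqrt{1-e^2},\quad c=\cos i,\quad s=\sin i,\quad \gamma=\omega-270^\circ,\quad \tau=-\Omega,\quad C=\cos2\gamma,\quad \Sigma=\sin2\gamma .$$

### 2.1. The lunisolar part

In these variables the $J_2$ and lunisolar Hamiltonian of [1] is
$$\mathcal L=L\Big[\kappa\frac{1-3c^2}{3\eta^3}+\nu B\Big],\qquad B=e^2(\alpha s^2C-\beta scC\cos\tau-\beta s\Sigma\sin\tau)+\frac{\alpha}{15}(2+3e^2)(1-3c^2).$$
Here $L=\sqrt{\mu a}$, $\kappa\propto L^{-7}$ and $\nu\propto L^3$. At the resonant value $L_0$ (Appendix A),
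$$\kappa=0.21548,\qquad \nu=0.027067,\qquad \alpha=0.7150,\qquad \beta=0.6843 .$$
Put $\varepsilon=\nu/2\kappa$, $\Pi=-B_c/c$, $\rho=\varepsilon\eta^3\Pi$, $g=\eta^4B_\eta/c+c\eta^3\Pi$ and $u=(5c^2-1)/2c$. Hamilton's equations are
$$\begin{aligned}
\dot\eta&=2\nu e^2s\,[\beta C\sin\tau+(\alpha s-\beta c\cos\tau)\Sigma],\\
\dot c&=-\nu e^2s\,\eta^{-1}[\beta cC\sin\tau+(2\alpha sc+\beta(1-2c^2)\cos\tau)\Sigma],\\
\dot\gamma&=2\kappa c\,\eta^{-4}(u+\varepsilon g),\qquad \dot\tau=2\kappa c\,\eta^{-4}(1+\rho).
\end{aligned}\tag{1}$$

### 2.2. The resonant tesseral part

Let $\psi=-u_1$, where $u_1$ is the resonant angle of [1]. The three $J_{22}$ harmonics of [1, Table 1] add up to $3\mu r_E^2J_{22}a^{-3}|W|\cos(\psi+\varphi+\text{const})$, where
$$W=|W|e^{\mathrm i\varphi}=W_0+W_+e^{2\mathrm i\gamma}-W_-e^{-2\mathrm i\gamma},$$
$$W_0=\tfrac3{32}e(8+9e^2)s^2,\qquad W_+=\tfrac1{64}e(8-e^2)(1+c)^2,\qquad W_-=\tfrac1{192}e^3(1-c)^2 .$$
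Model $\mathcal S$ is the sum of this term, $\mathcal L$, and the Keplerian part in the rotating frame. Its canonical pairs are $(L,\psi)$, $(G,\omega)$ and $(H-2L,\Omega)$. We set $x=\psi+\varphi+\text{const}$, with the constant chosen so that the tesseral term is a negative multiple of $\cos x$.

### 2.3. The restricted model

Let $\mathcal S_q$ be obtained by multiplying $J_2$ and the masses of the Moon and Sun by $q$, and $J_{22}$ by $q^2$. This preserves the ratios of the nodal, apsidal and libration frequencies, and $\mathcal S_1=\mathcal S$. Use the time $qt$ and the variable $y=-3n_0(L-L_0)/qL_0$, where $n_0$ is the resonant mean motion. The vector field is then smooth in $q$. At $q=0$ it consists of (1) and
$$\dot x=y+v(t),\qquad \dot y=\lambda(t)^2\sin x, \tag{2}$$
where $\lambda^2=19.96\,|W|$ and
$$v=(\partial_L+2\partial_H)\mathcal L+\dot\varphi=\kappa\Big(\frac{3c^2-1}{\eta^3}-\frac{4c}{\eta^4}\Big)+\nu\Big(4B-\eta B_\eta+\frac{2B_c}{\eta}\Big)+\dot\varphi .\tag{3}$$

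This is model $\mathcal R$. The function $\lambda$ sets the width of the resonance and $v$ displaces its centre. In physical units $a-a_0=-3.85\,y$ km, so $L$ varies across the resonance by a relative amount of order $10^{-3}$.

## 3. Hyperbolic structures for a general lunisolar history

In this section $\lambda$ and $v$ are any bounded $C^1$ functions on $\mathbb R$ such that, for some $0<\delta\le0.1$,
$$3.6\le\lambda\le4.3,\qquad|\dot\lambda|\le2.5\,\delta,\qquad v=V+b\ \text{ with }\ \tfrac14\sup|\dot V|+\sup|b|\le2\delta. \tag{H}$$

### 3.1. The hyperbolic orbit

**Lemma 1.** *System (2) has a unique solution $(x_*,y_*)$ with $\sup|x_*|\le0.07$. It satisfies $|x_*|\le0.62\,\delta$, and it is hyperbolic with e-folding time between $0.23$ and $0.28$ years.*

*Proof.* Let $\lambda_0^2=15.725$, $\Gamma=e^{-\lambda_0|t|}/2\lambda_0$ and $f=\lambda^2\sin x-\lambda_0^2x$. Bounded solutions are the fixed points of
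$$x\mapsto-\Gamma*(f+\dot V)-\dot\Gamma*b .$$
We have $\|\Gamma\|_1=\lambda_0^{-2}$, $\|\dot\Gamma\|_1=\lambda_0^{-1}$, and $|f_x|\le0.178\lambda_0^2$ for $|x|\le0.07$. The map is therefore a contraction of this ball, and $\sup|x_*|\le0.178\sup|x_*|+0.509\delta$.

The variational equation has coefficient $\lambda^2\cos x_*\in[3.59^2,4.3^2]$. Comparison in its Riccati equation gives two solutions with logarithmic derivatives in $\pm[3.59,4.3]$. ∎

Put $\xi=x-x_*$, so that $\dot\xi=y-y_*$. The Lagrangian of (2) is $\frac12(\dot x-v)^2-\lambda^2\cos x$. Up to a total time derivative it equals
$$\Lambda=\tfrac12\dot\xi^2+(1-\cos\xi)(\lambda^2\cos x_*+y_*\dot\xi).$$
A *loop of sign* $\sigma=\pm$ is a crossing of $\pi+2\pi\mathbb Z$ by $\xi$ with $\sigma\dot\xi\ge6$. At such a time $a$ is at least 23 km below ($\sigma=+$) or above ($\sigma=-$) its value on the hyperbolic orbit. We call these *lower* and *upper* loops. Consecutive loops of equal sign are a circulation, with a U-turn of $a$ between them. Consecutive loops of opposite signs are a libration.

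Between loops we reduce $\xi$ to $[-\pi,\pi]$. Integrating the $y_*$ term by parts turns $\int\Lambda\,dt$ into
$$\mathcal I(\xi)=\int\big(\tfrac12\dot\xi^2+\mathcal U\big)dt,\qquad\mathcal U=\lambda^2\big[\cos x_*(1-\cos\xi)-\sin x_*(\xi-\sin\xi)\big],$$
plus a term $2\pi\sigma y_*(t_0)$ for each crossing of sign $\sigma$ at a time $t_0$. Since $|\xi-\sin\xi|\le\pi\sin^2(\xi/2)$,
$$0.9\lambda^2(1-\cos\xi)\le\mathcal U\le1.1\lambda^2(1-\cos\xi).\tag{4}$$

### 3.2. The splitting of the separatrices

Let $\Phi^u_\sigma(t_0)$ be the infimum of $\mathcal I$ over $H^1$ paths on $(-\infty,t_0]$ with $|\xi|\le\pi$ and $\xi(t_0)=\sigma\pi$. Define $\Phi^s_\sigma(t_0)$ likewise on $[t_0,\infty)$, with $\xi(t_0)=-\sigma\pi$. The *splitting potential* is
$$\Phi_\sigma=\Phi^u_\sigma+\Phi^s_\sigma+2\pi\sigma y_* .$$

By Lemma 3 below, the minimisers are half-orbits on the unstable and stable manifolds of $x_*$. By the usual action principle [14], $\Phi_\sigma'$ is almost everywhere the difference of their energies on the section $\xi=\sigma\pi$. Increments of $\Phi_\sigma$ are thus signed areas between the two manifolds. This interpretation is not used in the proofs.

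With $\theta=\int_{t_0}^t\lambda$, define
$$\langle\lambda\rangle_{t_0}=\frac12\int\lambda\,\mathrm{sech}^2\theta\,d\theta,\qquad\langle v\rangle_{t_0}=\frac1\pi\int v\,\mathrm{sech}\,\theta\,d\theta,$$
$$M_\sigma(t_0)=8\langle\lambda\rangle_{t_0}-2\pi\sigma\langle v\rangle_{t_0}.\tag{5}$$

**Theorem 1.** *Under (H), $-17\delta^2\le\Phi_\sigma-M_\sigma\le3\delta^2$ at all times.*

Consider the model loop $\xi_0=4\sigma\arctan e^\theta$. Let $I^u_\sigma(t_0)$ and $I^s_\sigma(t_0)$ be the values of $\mathcal I$ on its two halves. By (4), each is at most $18.1$. Put $N_\sigma=I^u_\sigma+I^s_\sigma+2\pi\sigma y_*$. Theorem 1 follows at once from the next lemma.

**Lemma 2.** *We have $0\le I^{u,s}_\sigma-\Phi^{u,s}_\sigma\le5.4\delta^2$ and $-6.2\delta^2\le N_\sigma-M_\sigma\le2.8\delta^2$.*

*Proof.* We treat the forward half; the backward half follows by reversing time. Put $\zeta=\dot\xi+2\lambda\sin(\xi/2)$ and $F=4(1-\cos(\xi/2))$. Completing the square and integrating by parts gives
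$$\mathcal I=4\lambda(t_0)+\int\big(\tfrac12\zeta^2+R\big)dt,$$
$$R=\dot\lambda F-\lambda^2\sin x_*(\xi-\sin\xi)-\lambda^2(1-\cos x_*)(1-\cos\xi).$$
The model half is the path with $\zeta=0$.

The function $R/\lambda$ is a combination of $F$, $\xi-\sin\xi$ and $\sin^2(\xi/2)$, with coefficients at most $0.695\delta$, $2.67\delta$ and $0.166\delta$ in modulus. The moduli of these three functions increase with $|\xi|$. They are at most $4$, $\pi$ and $1$ times $\sin^2(\xi/2)$, respectively.

Let $J(t,\xi)$ be the integral of $R$ along the solution $\tilde\xi$ of $\zeta=0$ issued from $(t,\xi)$. Along it,
$$\frac{\partial\tilde\xi}{\partial\xi}=\frac{\sin(\tilde\xi/2)}{\sin(\xi/2)},\qquad dt=\frac{|d\tilde\xi|}{2\lambda|\sin(\tilde\xi/2)|}.$$
Hence $|\partial_\xi J|\le k|\sin(\xi/2)|$ with $k=5.7\delta$. Along any path $dJ/dt=-R+\zeta\,\partial_\xi J$. In $L^2$ norms this gives
$$\mathcal I\ge I^s_\sigma+\tfrac12\|\zeta\|^2-k\|\zeta\|\,\|\sin(\xi/2)\| .$$
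Also $\int2\lambda\sin^2(\xi/2)=2+\int\zeta\sin(\xi/2)$, so $\|\sin(\xi/2)\|\le\|\zeta\|/7.2+3.6^{-1/2}$. Minimising over $\|\zeta\|$ yields
$$\mathcal I\ge I^s_\sigma-\frac{k^2}{2(3.6-k)}\ge I^s_\sigma-5.4\delta^2 .$$

For the second claim, evaluating $\Lambda$ on $\xi_0$ gives
$$N_\sigma=\int\big[4\lambda\,\mathrm{sech}^2\theta-2\lambda(1-\cos x_*)\,\mathrm{sech}^2\theta+4\sigma y_*\,\mathrm{sech}^3\theta\big]d\theta .$$
The middle term contributes between $-3.31\delta^2$ and $0$. Let $\chi=2\,\mathrm{sech}\,\theta$, so that $\chi-\chi''=4\,\mathrm{sech}^3\theta$. Use $dy_*/d\theta=\lambda\sin x_*$ and $\lambda\,dx_*/d\theta=y_*+v$, and integrate by parts twice:
$$\int4y_*\,\mathrm{sech}^3\theta\,d\theta=-\int\chi v\,d\theta-\int\chi\frac{\dot\lambda}{\lambda}x_*\,d\theta+\int\chi'\lambda(\sin x_*-x_*)\,d\theta .$$
The last two integrals are at most $2.71\delta^2$ and $0.07\delta^2$ in modulus. ∎

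### 3.3. Prescribing the excursions

A *$\sigma$-well* is a triple $t^-<t^0<t^+$ with $|t^\pm-t^0|\ge3.5$ and
$$M_\sigma(t^\pm)>M_\sigma(t^0)+31\delta^2+0.03 .\tag{6}$$

**Theorem 2.** *Assume (H). Take any finite or infinite sequence of $\sigma_j$-wells with $t_j^+\le t_{j+1}^-$, and with $t_j^++3.5\le t^-_{j+1}$ whenever $\sigma_j\ne\sigma_{j+1}$. Then (2) has a solution that makes a loop of sign $\sigma_j$ at a time $t_j\in(t_j^-,t_j^+)$ for each $j$, and meets $\pi+2\pi\mathbb Z$ at no other time.*

An *arc* is a minimiser of $\mathcal I$ among $H^1$ paths with $|\xi|\le\pi$ on an interval $[t,t']$ or on a half-line, with prescribed values $\pm\pi$ at the finite ends. If the two end values are equal, we require $t'-t\ge3.5$.

By (4), joining a value $r$ linearly to $0$ in a quarter of a year costs at most $3r^2$. Suppose $t'-t\ge3.5$. Follow a model half from each end for $1.5$ years, after which $|\xi|\le4e^{-5.4}$, and then join to $0$. With the signs dictated by the end values, we get
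$$\mathcal I(\text{arc})\le I^s(t)+I^u(t')+0.002 .\tag{7}$$

**Lemma 3.** *An arc solves the equation of motion, has $|\xi|<\pi$ in the interior, and has $|\dot\xi|\ge6$ wherever $|\xi|\ge3$. On a bounded interval,*
$$\mathcal I(\text{arc})\ge\Phi^s(t)+\Phi^u(t')-0.01 .\tag{8}$$

*Proof.* Let $r=|\xi|$ and $r_0=\inf r$. We have $r_0=0$ unless the end values are equal. In that case $r_0\le\pi/2$, since otherwise (4) gives $\mathcal I>40$, contradicting (7).

Where $r<\pi$ the arc solves the equation of motion, so for $0<r<\pi$
$$\ddot r\ge12.93\sin r-1.15(1-\cos r).$$
On a half-line, $r$ is therefore eventually convex and $(r,\dot r)\to0$; we regard $r_0$ as attained at infinity. By uniqueness, the arc never has $\xi=\dot\xi=0$ at a finite time.

Start where $r=r_0$ and move in either available direction of time. The ratio
$$\int_{r_0}^r(1-\cos)\Big/\int_{r_0}^r\sin$$
is a weighted mean of $\tan(\cdot/2)$. It increases with both limits, so it is at most $1+\pi/2$. Integrating the differential inequality shows that $r$ increases monotonically until it reaches $\pi$, with
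$$\tfrac12\dot r^2\ge9.9(\cos r_0-\cos r).\tag{9}$$
It thus arrives at $\pi$ with nonzero speed. This cannot happen at an interior time. Indeed, one-sided variations show that $\ddot r$ is bounded below as a distribution near the constraint, so $\dot r$ cannot jump down. Hence (9) holds on the whole arc.

If $r_0>0$, one of the two monotone pieces lasts at least $1.75$ years. Let $K$ be the complete elliptic integral, for which $K(k)\le\pi/2-\log\sqrt{1-k^2}$ [15, (19.9.1)]. Then (9) gives
$$1.75\sqrt{9.9}\le K(\cos(r_0/2))\le\pi/2-\log\sin(r_0/2),$$
so $r_0\le0.04$. The speed bound now follows from (9).

Finally, cut a bounded arc where $r=r_0$ and join each piece to $0$. This costs at most $6r_0^2<0.01$ and proves (8). ∎

*Proof of Theorem 2.* First take a finite sequence, and put $k_j=\sigma_1+\dots+\sigma_j$, $k_0=0$. Consider times $t_j\in[t_j^-,t_j^+]$ and paths such that

- $\xi(t_j)=2\pi k_{j-1}+\sigma_j\pi$;
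- $|\xi-2\pi k_j|\le\pi$ between $t_j$ and $t_{j+1}$;
- the two unbounded pieces are $H^1$ paths in the corresponding strips.

Minimise $\int\Lambda=\sum\mathcal I+2\pi\sum\sigma_jy_*(t_j)$ over times and paths. A minimiser exists by (4) and weak lower semicontinuity, and its pieces are arcs.

Fix $j$. Replace $t_j$ by $t_j^0$, and replace the two adjacent arcs by arcs with this new endpoint. These have length at least $3.5$. Apply (7) to the new arcs, and (8) and Lemma 2 to the old ones; on a half-line use Lemma 2 alone. The terms $I^s(t_{j-1})$ and $I^u(t_{j+1})$ cancel, and minimality gives
$$N_{\sigma_j}(t_j)\le N_{\sigma_j}(t_j^0)+4(5.4\delta^2)+0.024 .$$
By Lemma 2,
$$M_{\sigma_j}(t_j)\le M_{\sigma_j}(t_j^0)+31\delta^2+0.03 .\tag{10}$$

By (6), $t_j$ is interior to its window. Both one-sided velocities at $t_j$ have sign $\sigma_j$ and modulus at least $6$. Every $C^1$-small variation supported near $t_j$ is therefore admissible, so the path solves the equation of motion across $t_j$.

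For an infinite sequence, consider its finite truncations. Their accelerations are uniformly bounded, and $\xi$ varies by at most $4\pi$ on a window. After translation by multiples of $2\pi$, a subsequence converges in $C^1_{\rm loc}$. The speed bound and (10) pass to the limit. ∎

## 4. Intermittency and asymmetry at the Molniya parameters

### 4.1. A periodic lunisolar solution

Let $\mathfrak B$ be the region
$$0\le\tau\le\pi,\qquad0.70\le\eta\le0.76,\qquad0.435\le c\le0.468,\qquad0\le\gamma\le0.11\sin\tau .$$
Primes now denote $d/d\tau$. Appendix B shows that on $\mathfrak B$ we have $0.023\le\rho\le0.056$, $0.574\le\dot\tau\le0.888$, and
$$0.0183\le\frac{\eta'}{\sin\tau}\le0.0297-0.0023\cos\tau,\qquad0.0061\le\frac{-c'}{\sin\tau}\le0.0102+0.0021\cos\tau .\tag{11}$$
Moreover $4.78\le du/dc\le5.15$, and $\varepsilon g=\varepsilon g_0(\eta,c)+0.021\cos\tau+r_1$, where
$$-0.005\le r_1\le0.011,\quad-0.029\le\varepsilon g_0\le-0.009,\quad0\le-\partial_\eta g_0\le4.5,\quad0\le\partial_cg_0\le3.6 .\tag{12}$$

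**Lemma 4.** *System (1) has a solution with $\eta=0.7$ and $\gamma=\tau=0$ at $t=0$, whose elements are periodic with period $T\in(7,11)$. On $[0,T/2]$ it stays in $\mathfrak B$ while $\tau$ runs from $0$ to $\pi$, and $|\gamma'|\le0.106$. The functions $\eta$ and $c$ are even in $t$, and $\gamma$ is odd.*

*Proof.* Use $\tau$ as time and $(\eta,u,\gamma)$ as unknowns. In all right-hand sides replace $\eta,c,\gamma$ by the nearest values allowed in $\mathfrak B$, except for the explicit $u$ in $\gamma'=(u+\varepsilon g)/(1+\rho)$. The modified system is Lipschitz, and $\gamma(\pi)\to\pm\infty$ as $u(0)\to\pm\infty$. Choose $u(0)$ so that $\gamma(\pi)=0$. We show that the modification is never active.

By (11), $0.7\le\eta\le0.7594$. By (11) and (12), the function $Z=u+\varepsilon g_0$ satisfies
$$0.029\sin\tau\le-Z'\le(0.064+0.011\cos\tau)\sin\tau .$$
The function $u+\varepsilon g$ vanishes somewhere, and its oscillation is at most $0.186$. Since $1/(1+\rho)$ is within $1.6\%$ of $0.9623$,
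$$\gamma'=0.9623\,(Z+0.021\cos\tau+r_2),\qquad-0.008\le r_2\le0.014 .$$

Let bars denote means on $[0,\pi]$. Then $\bar Z+\bar r_2=0$. The function $Y=\int_0^\tau(Z-\bar Z)$ vanishes at both ends and satisfies $Y''=Z'$. Positivity of the Green function gives
$$0.029\sin\tau\le Y\le0.064\sin\tau+\tfrac{0.011}8\sin2\tau\le0.0668\sin\tau,\qquad|Y'|\le0.0668 .$$
Also $|\int_0^\tau(r_2-\bar r_2)|\le0.022\,\tau(\pi-\tau)/\pi\le0.022\sin\tau$. Hence
$$0.026\sin\tau\le\gamma\le0.106\sin\tau,\qquad|\gamma'|\le0.106 .$$

Next, $\bar u=-\bar r_2-\varepsilon\bar g_0\in[-0.005,0.037]$. The same Green function and (11) give $|u-\bar u|\le0.056$. Thus $u\in[-0.061,0.093]$, which lies between $u(0.435)=-0.0619\ldots$ and $u(0.468)=0.1016\ldots$

The solution therefore solves (1). That system is reversible under $(t,\gamma,\tau)\mapsto(-t,-\gamma,-\tau)$. Reflection at $\tau=0$ and $\tau=\pi$ gives a periodic solution, and the bounds on $\dot\tau$ give those on $T$. ∎

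Along this solution $0.649\le e\le0.715$, $62^\circ\le i\le64.3^\circ$ and $|\omega-270^\circ|\le6.4^\circ$. The eccentricity is largest at $t=0$ and smallest at $t=T/2$.

### 4.2. The semi-major axis along this solution

Let $A_\sigma=|\Phi_\sigma(T/2)-\Phi_\sigma(0)|$. This is the net area between the stable and unstable manifolds over half a nodal period.

**Theorem 3.** *Let (2) be driven by the solution of Lemma 4.*

1. *Let $\mathcal N\subset\mathbb Z$ contain no two consecutive integers. There is an orbit whose loops correspond one-to-one to the elements of $\mathcal N$. The loop of $j\in\mathcal N$ occurs within $T/2$ of the time $jT/2$. It is lower if $j$ is odd and upper if $j$ is even.*
2. *The period map has a compact invariant set of topological entropy at least $2\log\frac{1+\sqrt5}2$. This is more than $0.087$ per year.*
3. *The areas satisfy $A_+\ge2.6$, $A_-\ge0.16$ and $A_+\ge\frac32A_-$.*

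*Proof.* Appendix B gives $3.79\le\lambda\le4.14$, $|\dot\lambda|\le0.17$, and decompositions
$$8\lambda=\mathcal A(\eta,c)-r_3,\qquad2\pi v=\mathcal B(\eta,c)-0.235\cos\tau+r_4+2\pi\dot\varphi .$$
Their terms satisfy
$$\begin{gathered}
34\le-\mathcal A_\eta\le41.7,\qquad7.7\le-\mathcal A_c\le11.4,\qquad|\dot{\mathcal A}|\le0.93|\sin\tau|,\\
10.65\eta^{-5}+0.7\le\mathcal B_\eta\le11.2\eta^{-5}+1.1,\qquad8.9\le-\mathcal B_c\le13.9,\qquad|\dot{\mathcal B}|\le1.65|\sin\tau|,\\
0\le r_3\le0.1\sin^2\tau,\qquad|r_4|\le0.029+0.061\sin^2\tau,\qquad|\dot\varphi|\le0.045+0.007\sin^2\tau .
\end{gathered}\tag{13}$$
Take $2\pi V=\mathcal B-0.235\cos\tau$. Then $|\dot V|\le0.296$ and $|b|\le0.067$, so (H) holds with $\delta=0.072$. The threshold in (6) is below $0.191$.

*Variations over half a period.* By (11) and (13), $\mathcal A$ decreases and $\mathcal B$ increases on $[0,T/2]$. Let $\Delta$ denote the absolute change over this interval, and put $E=\int_{0.7}^{0.7+\Delta\eta}\eta^{-5}d\eta$. Then
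$$0.0366\le\Delta\eta\le0.0594,\qquad0.0122\le\Delta c\le0.0204,\qquad0.19202\le E\le5.95\,\Delta\eta,$$
$$34\Delta\eta-11.4\Delta c\le\Delta\mathcal A\le41.7\Delta\eta-7.7\Delta c,$$
$$10.65E+0.7\Delta\eta+8.9\Delta c\le\Delta\mathcal B\le11.2E+1.1\Delta\eta+13.9\Delta c .$$

*Effect of the averages.* Put
$$P=8\big(\langle\lambda\rangle_0-\langle\lambda\rangle_{T/2}\big),\qquad Q=2\pi\big(\langle v\rangle_{T/2}-\langle v\rangle_0\big).$$
The two kernels in (5) have second moments $\pi^2/12$ and $\pi^2/4$ in $\theta$. The corresponding means of $(t-t_0)^2$ are at most $0.0573$ and $0.172$.

For $t_0\in\{0,T/2\}$ we have $|\sin\tau|\le0.888|t-t_0|$. At each of these two times, averaging moves $\mathcal A$ by at most $0.024$, $\mathcal B$ by at most $0.127$, and $\cos\tau$ by at most $0.068$. In each case it moves the value away from its extremum. The mean of $\sin^2\tau$ is at most $0.046$ for the first kernel and $0.136$ for the second. With (13), this gives
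$$\Delta\mathcal A-0.06\le P\le\Delta\mathcal A+0.01,\qquad\Delta\mathcal B-0.47\le Q\le\Delta\mathcal B+1.13 .$$

*Wells.* The quantity $10.65E-41\Delta\eta$ increases with $\Delta\eta$, because $10.65\eta^{-5}>41$ for $\eta\le0.76$. Therefore
$$\begin{aligned}
M_+(0)-M_+(T/2)&=P+Q\ge10.65E+34.7\Delta\eta-2.5\Delta c-0.53\ge2.73,\\
M_-(T/2)-M_-(0)&=Q-P\ge10.65E-41\Delta\eta+16.6\Delta c-0.48\ge0.266 .
\end{aligned}$$
Both exceed $0.191$, and $T/2>3.5$. So the triple $\big((j-1)T/2,\ jT/2,\ (j+1)T/2\big)$ is a $+$-well for odd $j$ and a $-$-well for even $j$. The elements of $\mathcal N$ meet the spacing conditions of Theorem 2, which proves (1).

*Entropy.* Take the initial conditions of all orbits as in (1) that satisfy (10) and have $|\dot\xi|\ge6$ whenever $\xi$ is within $\pi-3$ of $\pi+2\pi\mathbb Z$. These conditions are closed and the velocities are bounded. The resulting subset of the cylinder is compact and invariant.

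The crossings are transverse and stay away from the ends of their windows, so $\mathcal N$ depends continuously on the orbit. The period map therefore factors onto the square of the shift on binary sequences with no two adjacent ones. That shift has entropy $\log\frac{1+\sqrt5}2$, and $T<11$. This proves (2).

*Asymmetry.* By Theorem 1, $A_+$ and $A_-$ differ from $P+Q$ and $Q-P$ by at most $20\delta^2<0.104$. This gives the two lower bounds. The inequality $A_+\ge\frac32A_-$ follows if $5P-Q\ge0.52$, and indeed
$$5P-Q\ge102.2\,\Delta\eta-70.9\,\Delta c-1.43\ge0.86 .\qquad∎$$

In the $(x,a)$ plane, $A_+$ corresponds to at least $10$ km·rad.

**Remark.** Condition (6) is strict, and $M_\sigma$ depends continuously on $(\lambda,v)$ in the uniform norm. Statement (1) therefore holds for every history, periodic or not, that satisfies (H) with $\delta=0.072$ and is uniformly close to this one.

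## 5. Connections with the numerical findings

### 5.1. The model with back-reaction

**Corollary.** *There is $c_0>0$ such that, for all sufficiently small $q$, model $\mathcal S_q$ realises every itinerary of Theorem 3(1) during $c_0\log(1/q)$ nodal periods.*

*Proof.* Near the compact invariant set of Theorem 3, the vector fields of $\mathcal S_q$ and $\mathcal R$ differ by $O(q)$. By Gronwall's inequality, orbits with equal initial data stay $O(\sqrt q)$ apart on such an interval if $c_0$ is small. The crossings are uniformly transverse, so they persist and no new ones appear. ∎

We do not prove that $q=1$ is small enough.

### 5.2. Origin of the asymmetry

In [1] the asymmetry is related to the ratio of two tesseral coefficients. Formula (5) shows that the width $\lambda$ enters both potentials in the same way. Only the displacement $v$ of the centre distinguishes them, and its variation comes mainly from $J_2$.

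When $e$ grows, the resonance widens and its centre moves to lower $a$. The two effects add on the lower separatrix and oppose each other on the upper one. As an illustration, at $e=0.7$, $i=63.4^\circ$, $\omega=270^\circ$ one finds $\partial_e(8\lambda)\approx35.5$, and the $J_2$ part of (3) gives $\partial_e(-2\pi v)\approx57.3$. The resulting sensitivities are about $93$ for the lower separatrix and $-22$ for the upper one.

### 5.3. The timescale of the saddle

A timescale of 17 years is derived in [1] from the multiplier of the saddle orbit of their model $\mathcal K$. In that model the squared instantaneous rate is at least $0.66\,(2\pi/1.76)^2$. By the comparison used in Lemma 1, a periodic orbit that stays within $\pi/3$ of the instantaneous saddle has e-folding time below half a year. The 17-year value thus cannot describe the saddle orbit itself. This does not conflict with the Lyapunov times measured in [1] for orbits that wander through the layer.

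## 6. Conclusions

In the restricted Molniya model, at the physical constants, the semi-major axis can be made to follow arbitrary sequences of librations and circulations for all time. The splitting of each separatrix is given by (5) up to an explicit error. Along the periodic lunisolar solution, the lower splitting is provably the larger.

Two questions remain open. The first is the infinite-time statement for $\mathcal S$ at $q=1$. The second is the effect of the fourth-order truncation in $e$, which Theorem 3 inherits from [1]. Conditions (H) and (6) involve only the history of the orbital elements, so they can be tested on catalogue data. We have not done this.

## Appendix A. Physical parameters

We use the parameters of [1], with $J_2=1.08263\times10^{-3}$ and $J_{22}=1.8154\times10^{-6}$. Then $n_0=4602.4\ \mathrm{yr}^{-1}$, $a_0=26\,561.8$ km, and
$$\kappa=\tfrac34J_2n_0\frac{r_E^2}{a_0^2},\qquad\nu=\frac1{n_0}\Big[\frac{\mu_M(1-\frac32\sin^2i_M)}{a_M^3\eta_M^3}+\frac{\mu_S}{a_S^3\eta_S^3}\Big],\qquad\lambda^2=9n_0^2\frac{r_E^2}{a_0^2}J_{22}|W| .$$
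With $i_S$ the obliquity, $\alpha=\frac{15}{32}(2-3\sin^2i_S)$ and $\beta=\frac{15}8\sin i_S\cos i_S$. The rounded values in Section 2 are those used throughout.

## Appendix B. Enclosures

The bounds below follow from monotonicity in $\eta$ and $c$, applied to each term, with outward rounding. The one exception is $\eta e$, whose maximum is $1/2$. On $\mathfrak B$:

| Quantity | Range | Quantity | Range |
|---|---|---|---|
| $e^2$ | $[0.4224,0.51]$ | $e^2\eta^3$ | $[0.1749,0.1855]$ |
| $s$ | $[0.8837,0.9005]$ | $e^2\eta^4$ | $[0.1224,0.141]$ |
| $s/c$ | $[1.888,2.07]$ | $\eta^5$ | $[0.168,0.2536]$ |
| $sc$ | $[0.3916,0.4136]$ | $\eta/e$ | $[0.98,1.17]$ |
| $(1-2c^2)/s$ | $[0.6358,0.6903]$ | $\eta e$ | $[0.4939,0.5]$ |

Also $\hat\Sigma:=\Sigma/\sin\tau\in[0,0.22]$ and $0\le1-C\le0.0242\sin^2\tau$.

**Nodal rate.** We have
$$\Pi=\tfrac{4\alpha}5+e^2\Big[\tfrac{6\alpha}5+2\alpha C+\beta C\frac{1-2c^2}{sc}\cos\tau-\frac\beta s\Sigma\sin\tau\Big].$$
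The bracket lies in $[1.02,3.38]$. This gives the bounds on $\rho$ and $\dot\tau$.

**Bounds (11).** From (1),
$$\frac{\eta'}{\sin\tau}=\frac{2\varepsilon e^2\eta^4s}{1+\rho}\Big[\frac{\beta C}c+\Big(\frac{\alpha s}c-\beta\cos\tau\Big)\hat\Sigma\Big],$$
$$\frac{-c'}{\sin\tau}=\frac{\varepsilon e^2\eta^3s}{1+\rho}\Big[\beta C+\Big(2\alpha s+\beta\frac{1-2c^2}c\cos\tau\Big)\hat\Sigma\Big].$$
The prefactors lie in $[0.01286,0.0156]$ and $[0.00919,0.01026]$. Both coefficients of $\hat\Sigma$ are positive, and the second is at most $1.37+0.9\cos\tau$. The brackets therefore lie in $[1.426,\ 1.899-0.1505\cos\tau]$ and $[0.667,\ 0.986+0.198\cos\tau]$. Directly from (1), we also have $|\dot\eta|\le0.0223|\sin\tau|$ and $|\dot c|\le0.0097|\sin\tau|$.

**Bounds (12).** Write $g=g_0+g_1\cos\tau+g_2\Sigma\sin\tau+g_3(1-C)$, where
$$\begin{aligned}
g_0&=-\eta^5(1.716-2.288c^2)/c+c\eta^3(0.572+2.288e^2)\in[-0.455,-0.157],\\
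g_1&=\beta C\,[2\eta^5s+e^2\eta^3(1-2c^2)/s]\in[0.272,0.401],\\
g_2&=\beta\,[2\eta^5s/c-e^2\eta^3c/s]\in[0,0.661],\\
g_3&=2\alpha\,[\eta^5s^2/c-ce^2\eta^3]\in[0,0.568].
\end{aligned}$$
Differentiation gives $-\partial_\eta g_0\in[2.4,4.5]$ and $\partial_cg_0\in[0,3.6]$. Finally, $-0.0042\le r_1\le0.0042|\cos\tau|+0.0101\sin^2\tau\le0.011$.

**Amplitude.** At $\gamma=0$, $W$ equals $W^\circ=w_1e+w_3e^3$, where
$$w_1=\tfrac34s^2+\tfrac18(1+c)^2\in[0.855,0.8655],$$
$$w_3=\tfrac{27}{32}s^2-\tfrac1{64}(1+c)^2-\tfrac1{192}(1-c)^2\in[0.6238,0.6503].$$
Hence
$$W^\circ\in[0.7269,0.855],\qquad-W^\circ_\eta=w_1\eta/e+3w_3\eta e\in[1.762,1.989],\qquad-W_c^\circ\in[0.403,0.542].$$
Put $\mathcal A=8\sqrt{19.96\,W^\circ}$. Its bounds in (13) follow; the two contributions to $\dot{\mathcal A}$ have opposite signs.

Further, $W_+\le0.181$, $W_+/W_0\le0.296$, $W_-/W_0\le0.0011$, and
$$|W|^2=(W^\circ)^2-2W_0(W_+-W_-)(1-C)+4W_+W_-\Sigma^2 .$$
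Together with $|W|\ge\operatorname{Re}W$, this gives $W^\circ-0.0044\sin^2\tau\le|W|\le W^\circ$ and $|\partial_\gamma|W||\le0.08$. The bounds on $\lambda$ and $r_3$ follow.

We have $|\partial_\eta W_0|\le1.74$ and $|\partial_cW_0|\le0.79$. The corresponding sums for $W_+$ and $W_-$ are at most $0.27$ and $0.25$. So
$$|\dot W_0|\le0.047|\sin\tau|,\qquad|\dot W_+|+|\dot W_-|\le0.009|\sin\tau| .$$
With $|\dot\gamma|\le0.095$, this gives $|\dot\lambda|\le0.17$.

**Phase.** We have $|\partial_\gamma\varphi|\le2(W_++W_-)/|W|\le0.47$, so $|\varphi|\le0.052|\sin\tau|$. In $\dot\varphi=\operatorname{Im}(\dot W/W)$, the $\dot\gamma$ term is at most $0.045$. The remaining terms are at most
$$\big[|\dot W_0||\varphi|+(|\dot W_+|+|\dot W_-|)(2|\gamma|+|\varphi|)\big]/|W|\le0.007\sin^2\tau .$$

**Centre.** The coefficient of $\nu$ in (3) is $d_0-d_1\cos\tau-d_2\Sigma\sin\tau-d_3(1-C)$, where
$$\begin{aligned}
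d_0&=\alpha s^2(4-2\eta^2)+\tfrac\alpha{15}(1-3c^2)(20-6\eta^2)-8\alpha c/\eta+6.4\,\alpha c\eta,\\
d_1&=\beta C\,[(2+2e^2)sc+2e^2(1-2c^2)/(s\eta)]\in[1.215,1.544],\\
d_2&=\beta\,[(2+2e^2)s-2e^2c/(s\eta)]\in[0,1.5],\\
d_3&=(2+2e^2)\alpha s^2-4\alpha ce^2/\eta\in[0,1.06].
\end{aligned}$$
Here $\partial_\eta d_0\in[4.3,6]$ and $-\partial_cd_0\in[7.87,9.28]$. Define
$$\mathcal B=2\pi\kappa\big[(3c^2-1)\eta^{-3}-4c\eta^{-4}\big]+2\pi\nu d_0 .$$
The first term has $\eta$-derivative $2\pi\kappa\eta^{-5}[3\eta(1-3c^2)+16c]\in[10.65,11.2]\,\eta^{-5}$. Its $c$-derivative is $-2\pi\kappa\eta^{-4}(4-6c\eta)\in-[7.57,12.26]$. With $2\pi\nu=0.1701$, these ranges give the remaining bounds in (13).
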